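\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\down}[1]{\lfloor #1\rfloor}
\newcommand{\Ot}{\widetilde{O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Hop-Spanner Bounds for\\ Semi-Algebraic Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bhore, Chan, Huang, Smorodinsky, and T\'oth proved that a graph defined by a constant number of semi-algebraic predicates in $\R^D$ has a $3$-hop spanner with $O^*\big(n^{\frac32-\frac1{2(2D-1)}}\big)$ edges, and that $2$ hops suffice if it is the intersection graph of fat objects. We give a short proof of both statements. It is a single induction of constant depth, based on the Guth--Katz partition in its basic form. It needs no partitioning on varieties, no induction on the number of predicates, and no quadtrees.

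For $D\ge2$, the same argument replaces the factor $n^\varepsilon$ hidden in $O^*$ by a polylogarithmic one. We also recover the sharper $2$-hop bound for balls.
\end{abstract}

\section{Introduction}

A \emph{$t$-hop spanner} of a graph $G$ is a spanning subgraph in which the endpoints of each edge of $G$ are at distance at most $t$. Its \emph{size} is its number of edges. Every $n$-vertex graph has a $3$-hop spanner of size $O(n^{3/2})$~\cite{ADDJS}, and incidence graphs of finite projective planes show that this is tight. For $2$ hops, complete bipartite graphs rule out any subquadratic bound. Both bounds can be improved for many \emph{intersection graphs}, whose vertices are geometric objects and whose edges are the pairs that meet.

\paragraph{Previous work.}
Conroy and T\'oth~\cite{CT} and Chan and Huang~\cite{CH} found $2$- and $3$-hop spanners of near-linear size for several families of planar objects. The latter paper also gives $3$-hop spanners of size $O(n\log n)$ for fat objects in any fixed dimension.

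Bhore, Chan, Huang, Smorodinsky, and T\'oth~\cite{BCHST} treated the following general setting. Call a relation $E\subseteq U\times V$ \emph{$D$-semi-algebraic} if there are points $p_1(u),\dots,p_\ell(u)\in\R^D$ for $u\in U$, sets $S_1(v),\dots,S_\ell(v)\subseteq\R^D$ for $v\in V$, and a Boolean formula $\Phi$ such that
\[
(u,v)\in E\iff \Phi\big([p_1(u)\in S_1(v)],\dots,[p_\ell(u)\in S_\ell(v)]\big).
\]
Here $D$ and $\ell$ are constants, and each $S_i(v)$ is a Boolean combination of $O(1)$ polynomial equations and inequalities of degree $O(1)$. Write
\[
\beta(D)=\frac{3D-2}{2D-1}=\frac32-\frac1{2(2D-1)}.
\]
Their main theorem~\cite[Theorem~2.7]{BCHST} gives every such graph a $3$-hop spanner of size $O^*(n^{\beta(D)})$.\footnote{A bound $O^*(f)$ means $O(n^\varepsilon f)$ for every fixed $\varepsilon>0$, and $\Ot(f)$ means $O(f\log^{O(1)}n)$. Statement numbers in~\cite{BCHST} refer to the arXiv version.} For fat objects they obtain the same size with $2$ hops.

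Their proof applies polynomial partitioning~\cite{GK} until each subproblem has one side so small that an elementary bound takes over. Three further inductions surround this recursion. The first, on dimension, handles the points on the zero set of the partitioning polynomial. It uses irreducible decompositions and the partition theorem on varieties of Fox et al.~\cite{FPSSZ}; see~\cite{MP,TY} for other multilevel partitions. The second, on $\ell$, resolves the predicates one at a time. The third, for fat objects only, runs over centroid cells of shifted quadtrees and reduces to the case where one side is a clique. We know of no other proof.

\subsection{New results}

We keep the basic recursion of~\cite{BCHST} and its elementary base cases, and remove all three further inductions. Table~\ref{tab:results} lists the bounds we prove. The main theorem is Theorem~\ref{thm:3hop}. Its proof quotes only the Guth--Katz theorem and the standard bound on the number of cells, both of which the original proof also uses. There are three changes.

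\begin{enumerate}
\item \emph{The points may be assumed generic.} Subtracting a small constant from the defining polynomials makes every predicate stable under perturbation, without changing the graph. After a perturbation, the zero set of a partitioning polynomial contains so few points that each can be a cell of its own.
\item \emph{All predicates can be partitioned at once.} We take one partition per polynomial inequality and recurse only on crossed cells. The remaining edges lie in bicliques, one for each class of the common refinement. The number of inequalities enters the recursive term only as a constant factor.
\item \emph{Fat objects need only be sorted by size.} The larger neighbors of an object form $O(1)$ cliques. This gives both base cases for $2$ hops, and the rest of the proof is unchanged.
\end{enumerate}

\begin{table}[t]\centering
\begin{tabular}{lllll}
Hops & Graph & Bound in~\cite{BCHST} & Proved here & Where\\\hline
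3 & $D$-semi-algebraic & $O^*(n^{\beta(D)})$ & $\Ot(n^{\beta(D)})$ $(\ast)$ & Theorem~\ref{thm:3hop}, Remark~\ref{rem:polylog}\\
2 & fat objects & $O(n^{3/2})$ & same & Corollary~\ref{cor:fat}\\
2 & fat, $D$-semi-algebraic & $O^*(n^{\beta(D)})$ & $\Ot(n^{\beta(D)})$ $(\ast)$ & Theorem~\ref{thm:2hop}\\
2 & balls in $\R^d$ & $O^*(n^{\beta(\down{d/2}+1)})$ & same & Corollary~\ref{cor:balls}\\\hline
\end{tabular}
\caption{Spanner sizes. The bounds $(\ast)$ are for $D\ge2$; for $D=1$ we obtain the original bound.}
\label{tab:results}
\end{table}

Each change has antecedents. Kaplan, Matou\v sek, and Sharir~\cite{KMS} perturb points before applying a polynomial partition, and we use their determinant argument. Agarwal, Matou\v sek, and Sharir~\cite{AMS} do the same for range queries that may err on boundary points, and Rubin~\cite{Rubin} does so for relations assumed to be stable under perturbation. For a single finite graph, no such restriction is needed. Shifting a polynomial by a small constant is itself a standard device, which appears in a lower-bound construction in~\cite[Lemma~5.3(d)]{BCHST}. The simultaneous partition is an analog of the grid recursion of Alstrup, Brodal, and Rauhe~\cite{ABR} for orthogonal range searching. Ordering fat objects by size is familiar from approximation algorithms~\cite{Chan,KT}.

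\section{The Upper Bound for 3 Hops}\label{sec:3hop}

Fix a bipartite graph $G=(U\cup V,E)$. For $F\subseteq E$, let $\sigma(F)$ be the least size of a subgraph of $G$ that joins the endpoints of every edge of $F$ within $3$ hops. Taking unions of subgraphs shows that
\begin{equation}\label{eq:subadd}
\sigma(F)\le\sum_i\sigma(F_i)\qquad\text{whenever}\qquad F\subseteq\bigcup_iF_i\subseteq E.
\end{equation}
For $A\subseteq U$ and $B\subseteq V$, put $E[A,B]=E\cap(A\times B)$ and $\sigma(A,B)=\sigma(E[A,B])$. Our goal is to bound $\sigma(U,V)$. The two base cases come from~\cite{BCHST}, and we include their proofs.

\begin{lemma}\label{lem:base3}
For all $A\subseteq U$ and $B\subseteq V$:
\begin{enumerate}
\item[(a)] $\sigma(A,B)=O(|A|^2+|B|)$;
\item[(b)] if $A\times B\subseteq E$, then $\sigma(A,B)=O(|A|+|B|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Keep one $2$-edge path between every two vertices of $A$ that have a common neighbor. For each $v\in B$ with a neighbor in $A$, also keep one edge $u_vv$ with $u_v\in A$. If $uv\in E[A,B]$ and $u\ne u_v$, then $u$ and $u_v$ have the common neighbor $v$. So $u$ reaches $u_v$ in two hops and $v$ in three.

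(b) Choose an edge of $A\times B$, if there is one, and keep all edges of $A\times B$ that share an endpoint with it.
\end{proof}

\subsection{Semi-algebraic graphs}

Let $Z(g)$ denote the real zero set of a polynomial $g$ in $D$ variables. The \emph{cells} of $g$ are the connected components of $\R^D\setminus Z(g)$. We use two standard results.

\begin{theorem}[Guth and Katz~{\cite[Theorem~4.1]{GK}}]\label{thm:GK}
For every finite $P\subset\R^D$ and every real $r\ge1$, some nonzero polynomial of degree $O(r)$ has at most $|P|/r^D$ points of $P$ in each of its cells.
\end{theorem}

\begin{theorem}[see Solymosi and Tao~{\cite[Theorem~A.2]{ST}}]\label{thm:cells}
For $r\ge1$, a nonzero polynomial of degree $O(r)$ has $O(r^D)$ cells. If $f$ is a nonzero polynomial of constant degree, then $Z(f)$ meets $O(r^{D-1})$ of them.
\end{theorem}

From now on, $E$ is $D$-semi-algebraic. Theorem~\ref{thm:GK} says nothing about points on the zero set, so we first choose a representation of $E$ in which there are few of them.

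\begin{lemma}\label{lem:generic}
There are a constant $t\ge1$, points $q_i(u)\in\R^D$, and polynomials $f_{i,v}$ of constant degree, for $1\le i\le t$, $u\in U$, and $v\in V$, such that:
\begin{enumerate}
\item[(i)] the $t$ numbers $f_{i,v}(q_i(u))$ are nonzero, and for each $v$ their signs determine whether $(u,v)\in E$;
\item[(ii)] for each $i$, a nonzero polynomial of degree $e$ vanishes at $q_i(u)$ for fewer than $\binom{e+D}{D}$ elements $u$, and the points $q_i(u)$ are distinct.
\end{enumerate}
\end{lemma}
\begin{proof}
Any equation or inequality in $f$ is a Boolean combination of $f>0$ and $-f>0$. So, for a fixed $v$, membership in $E$ is decided by a constant number $t$ of tests $f_{i,v}(q_i(u))>0$, where each map $q_i$ is a separate copy of one of $p_1,\dots,p_\ell$. Choose $\eta>0$ smaller than every positive value among the finitely many numbers $f_{i,v}(q_i(u))$, and subtract $\eta$ from all the polynomials. The positive values stay positive and all others become negative. This gives~(i), which now survives every sufficiently small movement of the points.

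Let $N=\binom{e+D}{D}$. If a nonzero polynomial of degree $e$ vanishes at $N$ points, then the $N\times N$ matrix of the monomials of degree at most $e$, evaluated at these points, is singular. Its determinant is a nonzero polynomial in the coordinates of the points, because the $N!$ terms of its expansion are distinct monomials. Only degrees with $N\le|U|$ matter. Hence (ii) holds outside the zero sets of finitely many nonzero polynomials in the coordinates, and an arbitrarily small movement achieves it.
\end{proof}

The next lemma is the recursive step. It treats the $t$ tests together.

\begin{lemma}\label{lem:step}
For all $A\subseteq U$, $B\subseteq V$, and $r\ge1$, there is a list of pairs $(A',B')$ with $A'\subseteq A$ and $B'\subseteq B$ such that
\[
|A'|\le|A|/r^D,\qquad \sum|A'|\le t|A|,\qquad \sum|B'|=O(r^{D-1}|B|),
\]
and
\[
\sigma(A,B)\le\sum\sigma(A',B')+O\big(|A|+r^{Dt}|B|\big).
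\]
\end{lemma}
\begin{proof}
For each $i$, let $g_i$ be the polynomial that Theorem~\ref{thm:GK} gives for $q_i(A)$. For each $i$ and each cell $\Delta$ of $g_i$, list the pair
\[
A'=\{u\in A: q_i(u)\in\Delta\},\qquad B'=\{v\in B: Z(f_{i,v})\cap\Delta\ne\emptyset\}.
\]
The three size bounds follow from Theorems~\ref{thm:GK} and~\ref{thm:cells}.

Let the \emph{$i$-th label} of $u\in A$ be the cell of $g_i$ containing $q_i(u)$, or the singleton $\{q_i(u)\}$ if this point lies on $Z(g_i)$. By Theorem~\ref{thm:cells} and Lemma~\ref{lem:generic}(ii), each label takes $O(r^D)$ values. Grouping the vertices that agree in all $t$ labels divides $A$ into $O(r^{Dt})$ classes. For a class $X$, let $B_X=\{v\in B:X\times\{v\}\subseteq E\}$.

Suppose that $(u,v)\in E[A,B]$ lies in no listed product $A'\times B'$, and let $X$ be the class of $u$. For every $i$, the $i$-th label of $u$ is a connected set on which $f_{i,v}$ has no zero. This holds for a cell by our assumption, and for a singleton by Lemma~\ref{lem:generic}(i). Thus each $f_{i,v}$ has constant sign on $q_i(X)$, and so $v\in B_X$. The bicliques $X\times B_X$ therefore cover all edges missed by the listed pairs. By Lemma~\ref{lem:base3}(b), they cost $\sum_XO(|X|+|B|)=O(|A|+r^{Dt}|B|)$ in total. Now apply~\eqref{eq:subadd}.
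\end{proof}

\begin{theorem}\label{thm:3hop}
If $|U|,|V|\le n$ and $E\subseteq U\times V$ is $D$-semi-algebraic, then the bipartite graph $(U\cup V,E)$ has a $3$-hop spanner of size $O^*(n^{\beta(D)})$.
\end{theorem}
\begin{proof}
Fix an integer $k\ge1$. Put $r=n^{1/((2D-1)k)}$ and $s=r^{(D-1)k}$, so that $sr^{Dk}=n$ and $sn=n^{\beta(D)}$. We claim that for $j=0,\dots,k$,
\[
|A|\le sr^{Dj}\quad\Longrightarrow\quad \sigma(A,B)=O\big(s|A|+r^{(D-1)j+Dt}|B|\big),
\]
where the constant may depend on $j$. For $j=0$, this is Lemma~\ref{lem:base3}(a). For $j\ge1$, apply the claim for $j-1$ to the pairs of Lemma~\ref{lem:step}. Summing over these pairs multiplies the first term by $t$ and the second by $O(r^{D-1})$, and the additive term of the lemma is absorbed.

Taking $j=k$ gives $\sigma(U,V)=O(snr^{Dt})=O(n^{\beta(D)+t/k})$, and $k$ is an arbitrary constant.
\end{proof}

\begin{remark}\label{rem:polylog}
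For $D\ge2$, the bound improves to $\Ot(n^{\beta(D)})$ if $r$ shrinks with the subproblem, as is customary for partition trees. Keep $s=n^{(D-1)/(2D-1)}$. Set $x_k=n^{1/(2D-1)}$ and $x_{j-1}=x_j^{1-1/(Dt)}$, with $k=O(\log\log n)$ chosen so that $x_0\le2$. For a large enough constant $C$,
\[
|A|\le sx_j^D\quad\Longrightarrow\quad\sigma(A,B)\le C^{j+1}\big(s|A|+x_j^{D-1}|B|\big).
\]
The case $j=0$ is Lemma~\ref{lem:base3}(a). The inductive step is Lemma~\ref{lem:step} with $r=x_j/x_{j-1}$, since $r^{Dt}=x_j\le x_j^{D-1}$. Hence $\sigma(U,V)\le2C^{k+1}sn=\Ot(n^{\beta(D)})$.
\end{remark}

\begin{corollary}
The bounds of Theorem~\ref{thm:3hop} and Remark~\ref{rem:polylog} hold for the intersection graph of any $n$ objects whose intersection relation is $D$-semi-algebraic.
\end{corollary}
\begin{proof}
Let $U$ and $V$ be two copies of the family, build the spanner, and identify the two copies of each object. This increases neither the size nor any distance.
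\end{proof}

\section{Upper Bounds for 2 Hops}\label{sec:2hop}

Let $V$ be a family of $n$ nonempty bounded objects in $\R^d$, with intersection graph $G$. As in~\cite{BCHST,Chan}, the family is \emph{fat} if there is a constant $\kappa$ with the following property: given an axis-parallel cube of side $\lambda$, the objects of diameter at least $\lambda$ that meet it can be pierced by $\kappa$ points.

\subsection{Intersection graphs of fat objects}

Sort $V$ by increasing diameter, breaking ties arbitrarily. Let $N^+(v)$ be the set of neighbors of $v$ that come after $v$.

\begin{observation}\label{obs:cliques}
If $V$ is fat, then each $N^+(v)$ is a union of at most $\kappa$ cliques.
\end{observation}
\begin{proof}
If $v$ has diameter $\lambda>0$, it lies in an axis-parallel cube of side $\lambda$, so $\kappa$ points pierce $N^+(v)$. If $v$ is a point, that point pierces $N^+(v)$. Objects with a common point form a clique.
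\end{proof}

Put $U=V$ and $E=\{(u,v):u\in N^+(v)\}$, which lists each edge of $G$ once. Define $\sigma$ as in Section~\ref{sec:3hop}, but with $2$ hops in place of $3$. The subgraph may use any edges of $G$. Inequality~\eqref{eq:subadd} still holds, and so do the base cases.

\begin{lemma}\label{lem:base2}
If $V$ is fat, then both parts of Lemma~\ref{lem:base3} hold for this $\sigma$.
\end{lemma}
\begin{proof}
(a) Keep all edges of $G$ within $A$. For each $v\in B$, write $N^+(v)\cap A$ as a union of at most $\kappa$ nonempty cliques, and keep one edge from $v$ to each of them.

(b) We may assume that $B$ contains some $v$. Then $A\subseteq N^+(v)$ is a union of at most $\kappa$ nonempty cliques. Choose a vertex in each clique, and keep all edges from the chosen vertices to $A\cup B$.
\end{proof}

\begin{corollary}\label{cor:fat}
The intersection graph of any $n$ fat objects has a $2$-hop spanner of size $O(n^{3/2})$.
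\end{corollary}
\begin{proof}
Split $V$ into $O(\sqrt n)$ sets $A$ of size $O(\sqrt n)$, and apply part~(a) to each pair $(A,V)$.
\end{proof}

\begin{theorem}\label{thm:2hop}
If the intersection relation of $n$ fat objects is $D$-semi-algebraic, then their intersection graph has a $2$-hop spanner of size $O^*(n^{\beta(D)})$. For $D\ge2$, it has one of size $\Ot(n^{\beta(D)})$.
\end{theorem}
\begin{proof}
The relation $E$ is $D$-semi-algebraic. It needs just one more predicate, which says that the point $(\operatorname{rank}(u),0,\dots,0)$ lies in the halfspace $x_1>\operatorname{rank}(v)$. The proofs of Lemma~\ref{lem:step}, Theorem~\ref{thm:3hop}, and Remark~\ref{rem:polylog} use nothing about $\sigma$ beyond~\eqref{eq:subadd} and the two base cases, and they do not need $U$ and $V$ to be disjoint. By Lemma~\ref{lem:base2}, they apply unchanged.
\end{proof}

\subsection{Improvement for halfspaces and balls}

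The ordering by size also replaces the quadtrees in the sharper bound of~\cite[Theorem~3.8]{BCHST} for a single halfspace predicate. We retain their idea of first removing the halfspaces that contain many points. For the other halfspaces, we use Clarkson's sampling method~\cite{Clarkson} directly, in place of shallow cuttings. Two standard facts are needed.
\begin{enumerate}
\item[(F1)] Let $\rho\ge1$. Any $n^{O(1)}$ subsets of a finite set $Y$, each of size more than $|Y|/\rho$, are all hit by some $O(\rho\log n)$ elements of $Y$. A random sample works, by the union bound.
\item[(F2)] A polytope in $\R^D$ that is the intersection of $L$ closed halfspaces can be triangulated with $O(L^{\down{D/2}})$ simplices. This is a consequence of the upper bound theorem; see~\cite{Clarkson}.
\end{enumerate}

\begin{theorem}\label{thm:halfspace}
Let $D\ge2$ be a constant. Suppose that each object $v$ in a fat family of size $n$ is assigned a point $p(v)$ and a halfspace $S(v)$ in $\R^D$, so that $u$ meets $v$ exactly when $p(u)\in S(v)$. Then the intersection graph has a $2$-hop spanner of size $O^*(n^{\beta(\down{D/2})})$.
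\end{theorem}
\begin{proof}
After enlarging the closed halfspaces slightly, we may take all halfspaces to be open. Let $a=\down{D/2}$, fix an integer $k\ge1$, and put $r=n^{1/((2a-1)k)}$ and $s=r^{(a-1)k}$. Say that $(A,B)$ has \emph{type $h$} if all of $A$ comes after all of $B$, and $N^+(v)\cap A$ is a union of at most $h$ cliques for each $v\in B$. For pairs of type $h\le\kappa$ and for $0\le j\le k$, we claim that
\begin{equation}\label{eq:half}
|A|\le sr^{aj}\quad\Longrightarrow\quad\sigma(A,B)=\Ot\big(r^{(a+1)h}s|A|+r^{(a-1)j}|B|\big).
\end{equation}
We use induction on $h+j$, which is bounded by a constant. If $h=0$ there are no edges, and if $j=0$ we apply Lemma~\ref{lem:base2}(a). Otherwise let $L=Cr\log n$, with $C$ a large constant. Call $v\in B$ \emph{heavy} if it has more than $|A|/(Lr^a)$ neighbors in $A$, and \emph{light} if not.

\emph{Heavy vertices.} By (F1), there is a set $W\subseteq A$ of size $\Ot(r^{a+1})$ and a partition of the heavy vertices into sets $B_w$, $w\in W$, where $B_w$ consists of neighbors of $w$. Obtain $A_w$ from $A$ by deleting $w$ and its neighbors. The edges from $w$ to $A\cup B_w$ give paths of at most two edges for $E[A\setminus A_w,B_w]$. The pair $(A_w,B_w)$ has type $h-1$, because a clique containing $w$ misses $A_w$. So the heavy vertices cost at most $\sum_w\big(|A|+|B_w|+\sigma(A_w,B_w)\big)$, which by induction is within~\eqref{eq:half}.

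\emph{Light vertices.} Let $B_0$ be the set of light vertices. As $x$ ranges over $\R^D$, there are $O(n^D)$ distinct sets $\{v\in B_0:x\in S(v)\}$. By (F1), there is a set $R\subseteq B_0$ with $|R|\le L$ such that each point of $Q=\R^D\setminus\bigcup_{v\in R}S(v)$ lies in at most $|B_0|/r$ light halfspaces. Let $A_0=\{u\in A:p(u)\notin Q\}$. Since the vertices of $R$ are light, $|A_0|\le|A|/r^a$.

Intersect the convex polyhedron $Q$ with a simplex containing $p(A)$, and use (F2) to triangulate the result with $\Ot(r^a)$ simplices. A halfspace that meets a simplex contains one of its corners, so each simplex meets at most $(D+1)|B_0|/r$ light halfspaces. Split $A\setminus A_0$ into $\Ot(r^a)$ groups, each of size at most $sr^{a(j-1)}$ and with its points in a single simplex. Pair each group with the light vertices whose halfspaces meet that simplex, and pair $A_0$ with $B_0$. These pairs have type $h$ and cover $E[A,B_0]$. Their first sets partition $A$, and their second sets have total size $\Ot(r^{a-1}|B|)$. By the claim for $j-1$, their cost is within~\eqref{eq:half}. This proves the claim.

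Finally, halving the sorted order recursively covers $E$ by sets $E[A,B]$ with $\sum(|A|+|B|)=O(n\log n)$, where each pair $(A,B)$ has type $\kappa$ by Observation~\ref{obs:cliques}. With $j=k$, we get $\sigma(E)=\Ot(r^{(a+1)\kappa}sn)=\Ot(n^{\beta(a)+2\kappa/k})$, and $k$ is an arbitrary constant.
\end{proof}

\begin{corollary}\label{cor:balls}
For fixed $d$, the intersection graph of $n$ balls in $\R^d$ has a $2$-hop spanner of size $O^*(n^{\beta(\down{d/2}+1)})$.
\end{corollary}
\begin{proof}
Balls are fat, and we use the same lifting as~\cite{BCHST}. Balls with centers $c,c'$ and radii $\rho,\rho'$ meet exactly when $\|c-c'\|^2\le(\rho+\rho')^2$. This inequality is linear in the point $(c,\rho,\|c\|^2-\rho^2)\in\R^{d+2}$, so Theorem~\ref{thm:halfspace} applies.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item Can the logarithmic factors in Remark~\ref{rem:polylog} be removed for $D\ge2$? For $D=2$, this would match the $\Omega(n^{4/3})$ lower bound from point--line incidences. For $D=1$, point--box incidences show that such factors are necessary~\cite[Section~5]{BCHST}.
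\item Is the exponent $\beta(D)$ optimal for $D\ge3$? Our proof does not change it, and so it leaves the gap in~\cite{BCHST} between the exponents $4/3$ and $10/7$ for tetrahedra in $\R^3$.
\end{enumerate}

\end{document}
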